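\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hp}{\stackrel{H}{\prec}}
\newcommand{\hs}{\stackrel{H}{\sim}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Universality of Harnack parts]{Universality of Harnack parts of $\rho$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable spaces that occur as Harnack parts of the classes $C_\rho$ with $\rho>1$, which include the unit ball of the numerical radius. They are exactly the nonempty Polish spaces. Moreover, every nonempty bounded closed subset of $\ell^2$ is bi-Lipschitz equivalent to a Harnack part, and every nonempty compact real algebraic set is isomorphic to a Harnack part of matrices. All these parts consist of operators with $\rho$-numerical radius one and $T^6=0$. We also prove that the operators with trivial Harnack part do not form a Borel set for the strong operator topology. For usual contractions, by contrast, they are the isometries and the coisometries.
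\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Let $B(H)$ be the algebra of bounded operators on a complex Hilbert space $H$. Write $\D$ for the open unit disc, $\T$ for the unit circle and $r(T)$ for the spectral radius of $T$. For $\rho>0$, the class $C_\rho(H)$ of Sz.-Nagy and Foia\c{s} \cite{SzNF} consists of the operators $T$ such that
\[
T^n=\rho P_HU^n|_H\qquad(n\geq1)
\]
for some unitary $U$ on a Hilbert space containing $H$. Its elements are called $\rho$-contractions, and they satisfy $\|T^n\|\leq\rho$ for $n\geq1$. The $\rho$-numerical radius is $w_\rho(T)=\inf\{\gamma>0: T/\gamma\in C_\rho(H)\}$. It is the norm when $\rho=1$ and, by Berger's theorem \cite{Be}, the numerical radius when $\rho=2$.

When $r(T)\leq1$, the operatorial $\rho$-kernel of $T$ is the harmonic function
\[
K_z(T)=(I-zT)^{-1}+(I-\overline zT^*)^{-1}+(\rho-2)I\qquad(z\in\D).
\]
(The roles of $z$ and $\overline z$ are usually exchanged, which makes no difference here.) We have $T\in C_\rho(H)$ if and only if $r(T)\leq1$ and $K_z(T)\geq0$ on $\D$; see \cite{CaF}. For operators of spectral radius less than one the kernels extend continuously to $\overline\D$, so linear inequalities between them need only be checked on $\T$.

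Let $S,T\in C_\rho(H)$. Following Cassier and Suciu \cite{CaSu}, $S$ is \emph{Harnack dominated} by $T$, written $S\hp T$, if there is $c\geq1$ with $K_z(S)\leq c^2K_z(T)$ on $\D$. Mutual domination is written $S\hs T$, and its equivalence classes are the \emph{Harnack parts}. Each part carries the hyperbolic metric (see \cite{SuVa} for $\rho=1$ and \cite{Po} in general)
\[
d(S,T)=\inf\{\log c:\ c\geq1,\ c^{-2}K_z(T)\leq K_z(S)\leq c^2K_z(T)\text{ on }\D\}.
\]

The part of $0$ is $\{T:w_\rho(T)<1\}$, by \cite{Foias} for $\rho=1$ and by \cite[Theorem 4.4]{CaSu} in general. Cassier, Benharrat and Belmouhoub \cite{CBB} asked for a description of the remaining parts. We study the following form of their question.

\medskip
\emph{Which spaces occur as the Harnack part of an operator of $\rho$-numerical radius one?}
\medskip

For $\rho=1$ much is known. Ando, Suciu and Timotin \cite{AST} asked which contractions have a trivial part, that is, a part with one element. By a theorem of Khatskevich, Shmul'yan and Shul'man \cite{KSS}, these are the isometries and the coisometries. The same operators are the minimal elements for Harnack domination \cite{BST}. The description in \cite{CBB} shows that all Harnack parts of contractive matrices are convex.

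For $\rho>1$, the paper \cite{CBB} relates Harnack equivalence of compact operators to the null spaces of $K_z(T)$ on $\T$. Explicit descriptions have mainly concerned the truncated shifts, whose null spaces were found in \cite{CB}. For $\rho=2$, the part of the normalized shift is a point in dimension two and a circle in dimension three \cite{CBB}. It consists of two points in dimension four \cite{CNB} and of two circles in dimension five \cite{Ben}.

We show that for every $\rho>1$ these examples are the first instances of a universality phenomenon. A separable metrizable space is homeomorphic to a Harnack part if and only if it is nonempty and Polish, that is, completely metrizable. Every nonempty bounded closed subset of $\ell^2$ even occurs up to bi-Lipschitz equivalence (Theorem \ref{thm:polish}). Every nonempty compact real algebraic set is isomorphic to a Harnack part of matrices, and conversely every compact part of matrices is a union of connected components of a real algebraic set (Theorem \ref{thm:matrix}). Finally, the question of Ando, Suciu and Timotin has no Borel answer in $C_\rho(\ell^2)$ (Theorem \ref{thm:borel}).

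The first of these results is a counterpart of Garnett's theorem that every completely regular $\sigma$-compact space is a Gleason part of a function algebra \cite{Ga}. The second is in the spirit of Mn\"ev's universality theorem \cite{Mn}. The use of null spaces of the kernel comes from \cite{CBB,CB}. We turn the null space condition for an operator weighted shift into a Riccati equation. Solving it amounts to choosing self-adjoint square roots, and these choices can be made to encode any system of quadratic equations. This is done in Section \ref{sec:main}, and Section \ref{sec:ex} contains examples.

We will use three simple facts.

\begin{lemma}\label{lem:basic}
Let $\rho\geq1$ and $S,T\in C_\rho(H)$.
\begin{enumerate}
\item[(i)] If $S\hp T$ and $r(T)<1$, then $r(S)<1$.
\item[(ii)] If $S\hs T$, then $\|S-T\|\leq2\rho\,(e^{2d(S,T)}-1)$.
\item[(iii)] Every Harnack part is complete for $d$.
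\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is contained in \cite[Theorem 2.1]{CBB}, which states that $S\hp T$ implies $\sigma(S)\cap\T\subseteq\sigma(T)$.

(ii) With $c=e^{d(S,T)}$ we have $\pm(K_z(S)-K_z(T))\leq(c^2-1)K_z(T)$. On the circle $|z|=t<1$, the first Fourier coefficient of $K_z(S)-K_z(T)$ is $t(S-T)$, and the mean of $K_z(T)$ is $\rho I$. Hence the numerical radius of $S-T$ is at most $\rho(c^2-1)$.

(iii) By (ii), a $d$-Cauchy sequence $(T_k)$ has a norm limit $T$. This limit is power bounded, and $K_z(T_k)\to K_z(T)$ for each $z\in\D$. Passing to the limit in the inequalities that define $d$ shows that $T$ lies in the part and that $d(T_k,T)\to0$.
\end{proof}

\section{Main results}\label{sec:main}

From now on $\rho>1$ is fixed, and scalars stand for multiples of the identity. Put
\[
\alpha=\frac\rho2,\qquad\beta=1-\frac\rho2,\qquad\delta=\frac{\rho-1}2,\qquad g(t)=t^2-\delta^2.
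\]
Then $\alpha+\beta=1$, $|\beta|<\alpha$, and
\[
g(t+\half)=(t+\alpha)(t+\beta),\qquad g(t-\half)=(t-\alpha)(t-\beta).
\]
In particular $g(t+\half)-g(t-\half)=2t$ and $g(\alpha+\half)=\rho$.

\subsection{Operator weighted shifts and Harnack domination}

Let $E\neq\{0\}$ be a Hilbert space, let $N\geq2$, and let $H=H_0\oplus\dots\oplus H_N$ be the sum of $N+1$ copies of $E$. Let $W=(W_0,\dots,W_N)$ be a tuple of invertible operators on $E$. We denote by $w_n:E\to H$ the operator $W_n$ followed by the inclusion of $E$ as $H_n$, and we put $w_n=0$ for the other integers $n$. Define the weighted shift $M\in B(H)$ and the polynomial $w(z)$ by
\[
Mw_n=w_{n+1}\quad(0\leq n\leq N),\qquad w(z)=\sum_nz^nw_n=(I-zM)^{-1}w_0.
\]
Let $\mathcal R(W)$ be the set of self-adjoint operators $R=R_0\oplus\dots\oplus R_N$ such that $R_0=\alpha$, $R_N=-\alpha$ and
\begin{equation}\label{eq:chain}
W_n^*\,g(R_n+\half)\,W_n=W_{n+1}^*\,g(R_{n+1}-\half)\,W_{n+1}\qquad(0\leq n<N).
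\end{equation}
Such an $R$ solves the Riccati equation
\begin{equation}\label{eq:riccati}
g(R+\half)=M^*g(R-\half)M.
\end{equation}

Fix distinct positive numbers $c_1,\dots,c_{N-1}$. We say that $W$ is \emph{$\eta$-separated} if, for some $L\geq1/\eta$,
\[
\|\rho W_0^*W_0-I\|\leq\eta,\qquad\|c_n^2L^2W_n^*W_n-I\|\leq\eta\quad(1\leq n<N).
\]

\begin{theorem}\label{thm:shift}
There is $\eta>0$, depending only on $\rho$, $N$ and the $c_n$, with the following property. If $W$ is $\eta$-separated and $\mathcal R(W)\neq\emptyset$, then the operators
\[
T(R)=(R-\alpha)M(R+\beta)^{-1},\qquad R\in\mathcal R(W),
\]
are well defined and form a Harnack part $\Delta$ of $C_\rho(H)$. Moreover:
\begin{enumerate}
\item[(i)] each $T\in\Delta$ satisfies $T^{N+1}=0$ and $w_\rho(T)=1$, and every $\rho$-contraction dominated by $T$ belongs to $\Delta$;
\item[(ii)] $R\mapsto T(R)$ is bi-Lipschitz, both for the norm on $\Delta$ and for $d$, and its inverse is given by
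\begin{equation}\label{eq:inverse}
(R+\beta)w_n=\sum_{k=0}^nT(R)^kw_{n-k}\qquad(0\leq n\leq N).
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first is where $\rho\neq1$ is essential.

\begin{lemma}\label{lem:R}
Let $S\in B(H)$ satisfy $r(S)<1$ and $K_z(S)w(z)=0$ on $\T$. Then there is a self-adjoint $R\in B(H)$ such that $Rw_0=\alpha w_0$, $Rw_N=-\alpha w_N$, $S(R+\beta)=(R-\alpha)M$, and
\begin{equation}\label{eq:gram}
w_{m+1}^*\,g(R-\half)\,w_{n+1}=w_m^*\,g(R+\half)\,w_n\qquad(m,n\in\mathbb Z).
\end{equation}
\end{lemma}

\begin{proof}
Put $u_n=\sum_{k\geq0}S^kw_{n-k}$ and $u'_n=\sum_{k\geq0}S^{*k}w_{n+k}$. Comparing Fourier coefficients in $K_z(S)w(z)=0$ gives $u_n+u'_n=2\beta w_n$. As $u_n=0$ for $n<0$ and $u'_n=0$ for $n>N$, both sequences vanish outside $[0,N]$. Since the $W_n$ are invertible, there is $R\in B(H)$ with $u_n=(R+\beta)w_n$ for all $n$. Then $u'_n=(\beta-R)w_n$. The relations $Su_n=u_{n+1}-w_{n+1}$ and $S^*u'_{n+1}=u'_n-w_n$ become
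\[
S(R+\beta)w_n=(R-\alpha)w_{n+1},\qquad S^*(R-\beta)w_{n+1}=(R+\alpha)w_n\qquad(n\in\mathbb Z).
\]
The first gives $S(R+\beta)=(R-\alpha)M$ and, for $n=-1$, $Rw_0=\alpha w_0$. The second gives $Rw_N=-\alpha w_N$. Computing $w_{m+1}^*(R^*-\beta)S(R+\beta)w_n$ with each of them, we get
\begin{equation}\label{eq:two}
w_{m+1}^*(R^*-\beta)(R-\alpha)w_{n+1}=w_m^*(R^*+\alpha)(R+\beta)w_n.
\end{equation}
Taking adjoints and exchanging $m$ and $n$ yields the same identity with $\alpha$ and $\beta$ exchanged. The difference of the two identities is
\[
(\alpha-\beta)\,w_{m+1}^*(R-R^*)w_{n+1}=(\alpha-\beta)\,w_m^*(R-R^*)w_n.
\]
Now $\alpha-\beta=\rho-1\neq0$, and $w_n=0$ for large $n$. Hence $R=R^*$, and \eqref{eq:two} is \eqref{eq:gram}.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $W$ be $\eta$-separated, where $\eta$ is small enough in terms of $\rho$, $N$ and the $c_n$. Let $R$ be self-adjoint and satisfy $Rw_0=\alpha w_0$, $Rw_N=-\alpha w_N$ and \eqref{eq:gram}. Then $R\in\mathcal R(W)$, the spectra of $R_1,\dots,R_{N-1}$ do not meet $[-\rho,\rho]$, and $\|R\|$ has a bound independent of $R$.
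\end{lemma}

\begin{proof}
The constants implied in $O(\cdot)$ depend only on $\rho$, $N$ and the $c_n$. The spaces $H_0$, $H_N$ and $H'=H_1\oplus\dots\oplus H_{N-1}$ reduce $R$. On $H'$, put
\[
V=W_1\oplus\dots\oplus W_{N-1},\qquad A=g(R-\half),\qquad G=V^*AV,\qquad Z=V^*RV.
\]
By \eqref{eq:gram}, the entries of $G$ satisfy $G_{11}=\rho W_0^*W_0$, $G_{1n}=G_{n1}=0$ for $n>1$, and $G_{m+1,n+1}=G_{mn}+2Z_{mn}$ for $1\leq m,n\leq N-2$. Thus $G$ is the diagonal operator with entries $\rho W_0^*W_0$, plus twice a sum of fewer than $N$ shifted compressions of $Z$. Hence $\|G-I\|\leq\eta+2N\|Z\|$.

On the other hand, $\|V\|=O(\eta)$ and $\|(R-\half)V\|^2=\|G+\delta^2V^*V\|$, so
\[
\|Z\|\leq\|V\|\,\|RV\|=O(\eta)\,(1+\|G\|^{1/2}).
\]
These two estimates give first $\|G\|=O(1)$ and then $\|G-I\|=O(\eta)$. Since $A=V^{*-1}GV^{-1}$, and $W_nW_n^*$ is unitarily equivalent to $W_n^*W_n$, we obtain
\begin{equation}\label{eq:clusters}
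\bigl\|L^{-2}A-(c_1^2\oplus\dots\oplus c_{N-1}^2)\bigr\|=O(\eta).
\end{equation}

Suppose that $H_{n-1}$ reduces $R$, where $1\leq n<N$. By \eqref{eq:gram}, $H_n$ reduces $A$. By \eqref{eq:clusters}, the spectrum of $L^{-2}A$ on $H_n$ is close to $c_n^2$, while its spectrum on $H'\ominus H_n$ is close to $\{c_m^2:m\neq n\}$. For small $\eta$ these spectra are disjoint. Then $H_n$ is a spectral subspace of $A$, and so it reduces $R$. By induction $R$ is block diagonal, and \eqref{eq:gram} gives \eqref{eq:chain}. The remaining assertions follow from \eqref{eq:clusters} and $L\geq1/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Take $\eta$ as in Lemma \ref{lem:diag}. That lemma applies to every $R\in\mathcal R(W)$. In this proof, positive constants may depend on $W$ but not on $R$ or $z$. The operators $R$ and $(R+\beta)^{-1}$ are uniformly bounded. The operator
\[
C=(R+\beta)(R-\alpha)
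\]
vanishes on $H_0$, is at least $\alpha^2$ on $H_1\oplus\dots\oplus H_{N-1}$, and equals $\rho(\rho-1)>0$ on $H_N$.

The operator $T=T(R)$ is a weighted shift, so $T^{N+1}=0$. We have $(R+\beta)w_0=w_0$ and $T(R+\beta)w_{n-1}=(R+\beta)w_n-w_n$, which give \eqref{eq:inverse}. Hence $R\mapsto T(R)$ is bi-Lipschitz for the norm.

Let $z\in\T$ and $y\in H$. Write $y=(I-zT)h$ and $h=(R+\beta)k$, so that $Th=(R-\alpha)Mk$. Then
\[
\langle K_z(T)y,y\rangle=\rho\|h\|^2-2(\rho-1)\re\bigl(z\langle Th,h\rangle\bigr)+(\rho-2)\|Th\|^2.
\]
Here $\langle Th,h\rangle=\langle CMk,k\rangle$, and direct expansion gives
\[
\rho(R+\beta)^2=(\rho-1)C+g(R+\half),\qquad(\rho-2)(R-\alpha)^2=(\rho-1)C-g(R-\half).
\]
By \eqref{eq:riccati}, the terms involving $g$ cancel. With $f=(I-zM)k$ we obtain
\begin{equation}\label{eq:square}
\langle K_z(T)y,y\rangle=(\rho-1)\langle Cf,f\rangle,\qquad y=(I-zM)^{-1}f+(R-\alpha)f.
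\end{equation}
Therefore $K_z(T)\geq0$ and $T\in C_\rho(H)$.

Let $Q_z$ be the projection onto $(\ran w(z))^\perp$. As $f$ runs through $H_0$, the vector $y$ runs through $\ran w(z)$. So \eqref{eq:square} gives $K_z(T)w(z)=0$. It also shows that $\|Q_zy\|$ is at most a constant times the distance from $f$ to $H_0$. Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:gap}
K_z(T)=Q_zK_z(T)Q_z\geq\kappa Q_z\qquad(z\in\T,\ T\in\Delta).
\end{equation}
Since $K_z(T)$ is not invertible on $\T$, the operator $T$ is not in the part of $0$. Thus $w_\rho(T)=1$.

The kernel $K_z(T)$ is a polynomial of degree at most $N$ in $T$ and $T^*$, so $\|K_z(T')-K_z(T)\|\leq\kappa'\|T'-T\|$ for $T,T'\in\Delta$. With \eqref{eq:gap}, this gives
\[
K_z(T')\leq\bigl(1+\kappa'\kappa^{-1}\|T'-T\|\bigr)K_z(T)
\]
on $\T$, hence on $\D$. So the elements of $\Delta$ are Harnack equivalent, and $d(T,T')$ is at most a constant times $\|T-T'\|$. In particular $d$ is bounded on $\Delta$, and Lemma \ref{lem:basic}(ii) gives the reverse estimate.

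Finally, let $S\in C_\rho(H)$ and $S\hp T\in\Delta$. Then $r(S)<1$ by Lemma \ref{lem:basic}(i), and $0\leq K_z(S)\leq c^2K_z(T)$ on $\T$. Hence $K_z(S)w(z)=0$. By Lemmas \ref{lem:R} and \ref{lem:diag}, $S=T(R')$ for some $R'\in\mathcal R(W)$. Thus $\Delta$ is a whole Harnack part.
\end{proof}

\subsection{Quadratic equations and Harnack parts}

Let $\mathcal G$ be a separable real Hilbert space. A \emph{quadric set} is a nonempty subset of the unit sphere of $\mathcal G$ that is defined in the sphere by countably many equations $q=0$, each $q$ being a continuous polynomial of degree at most two. It is of \emph{finite type} if $\dim\mathcal G<\infty$ and the equations are finite in number.

\begin{theorem}\label{thm:quadric}
For every quadric set $Y$ there are a separable Hilbert space $H$, a Harnack part $\Delta$ of $C_\rho(H)$ and a bijection $Y\to\Delta$ which is bi-Lipschitz both for the norm on $\Delta$ and for $d$. Each $T\in\Delta$ satisfies $T^6=0$ and $w_\rho(T)=1$, and every $\rho$-contraction dominated by $T$ belongs to $\Delta$.

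If $Y$ is of finite type, then $\dim H<\infty$, and the bijection and its inverse are restrictions of real polynomial maps.
\end{theorem}

We need some notation and three lemmas. The function $\log g$ is strictly concave on $(\delta,\infty)$. Therefore
\[
\varphi(t)=\frac{g(t+1)}{g(t-1)}\qquad(t>1+\delta)
\]
decreases strictly from $\infty$ to $1$. Also, $\log\varphi(t)\sim4/t$ as $t\to\infty$. Call a pair $(x,y)$ \emph{admissible} if $x>1+\delta$ and $y>x+2$. Such a pair determines numbers $\theta>1+\delta$ and $m>0$ by
\[
m\,g(\theta-1)=g(x),\qquad m\,g(\theta+1)=g(y).
\]
It also determines the set $\Sigma$ of the four numbers
\[
g(x-1)<g(x+1)<g(y-1)<g(y+1).
\]

\begin{lemma}\label{lem:roots}
Let $(x,y)$ be admissible and let $Z$ be self-adjoint. There exist self-adjoint operators $A,B$ with
\[
g(A-\half)=g(\theta),\qquad g(B-\half)=m\,g(A+\half),\qquad g(B+\half)=Z
\]
if and only if $\sigma(Z)\subseteq\Sigma$. In that case $A$ and $B$ are unique. They are polynomials of degree at most three in $Z$, with coefficients depending only on $(x,y)$, and continuously so.
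\end{lemma}

\begin{proof}
The scalar solutions $(A,B,Z)$ are the four triples
\[
\bigl(\half-\theta,\ \half\pm x,\ g(x\pm1)\bigr),\qquad\bigl(\half+\theta,\ \half\pm y,\ g(y\pm1)\bigr).
\]
In an operator solution, $A$ has spectrum in $\{\half\pm\theta\}$, on which $g(\cdot+\half)$ is injective. So $A$ is a function of $B$, and $A$, $B$, $Z$ commute. Their joint spectrum consists of scalar solutions. Since the four values of $Z$ are distinct, Lagrange interpolation proves all the assertions.
\end{proof}

In the next lemma, $\theta_j,m_j,\Sigma_j$ are attached to $(x_j,y_j)$, and $\theta'_j,m'_j,\Sigma'_j$ to $(x'_j,y'_j)$.

\begin{lemma}\label{lem:param}
For each small $\lambda>0$ there are sequences $(x_j,y_j)_{j\geq0}$ and $(x'_j,y'_j)_{j\geq0}$, lying in a compact set of admissible pairs, such that:
\begin{enumerate}
\item[(a)] $\varphi(x_j)\varphi(y_j)=1+\lambda$ and $g(y'_j+1)=(1+\lambda)g(x'_j-1)$;
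\item[(b)] the numbers $x_0,y_0,x_1,y_1,\dots$ are distinct, the $\theta_j$ are distinct, and the same holds with primes;
\item[(c)] as $\lambda\to0$, uniformly in $j$,
\begin{align*}
(\lambda x_j,\ y_j-x_j,\ \lambda\theta_j,\ m_j)&\to(8,8,2,16),\\
(\lambda x'_j,\ y'_j-x'_j,\ \lambda\theta'_j,\ m'_j)&\to(12,4,6,4).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi(x)\varphi(x+8)$ decreases continuously to $1$, with logarithm asymptotic to $8/x$. It therefore equals $1+\lambda$ at a point $x\sim8/\lambda$. Near $(x,x+8)$, the equation $\varphi(x)\varphi(y)=1+\lambda$ defines an arc along which $y$ decreases strictly as $x$ increases. So $\varphi(\theta)=g(y)/g(x)$ is strictly monotone on this arc. Choose distinct points $(x_j,y_j)$ on it within distance $\lambda$ of $(x,x+8)$. Then $\log\varphi(\theta_j)\sim16/x_j\sim2\lambda$. Hence $\lambda\theta_j\to2$ and $m_j\to(8/2)^2$.

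Similarly, $g(x+5)/g(x-1)=1+\lambda$ at a point $x\sim12/\lambda$. Along the arc $g(y+1)=(1+\lambda)g(x-1)$ through $(x,x+4)$, both coordinates increase strictly together. By the strict concavity of $\log g$, so does
\[
\varphi(\theta)=(1+\lambda)\,\frac{g(y)}{g(y+1)}\,\frac{g(x-1)}{g(x)}.
\]
Choose distinct points $(x'_j,y'_j)$ on this arc within distance $\lambda$ of $(x,x+4)$. Then $\log\varphi(\theta'_j)\sim8/x'_j\sim2\lambda/3$. Hence $\lambda\theta'_j\to6$ and $m'_j\to(12/6)^2$.
\end{proof}

The third lemma uses the standard reduction of a perturbation to its range. It shows that a condition on the spectrum can prescribe the angle between two subspaces. All projections are orthogonal.

\begin{lemma}\label{lem:angle}
Let $\lambda>0$ and $0<a<\nu<b<\mu$, with $\nu\mu=(1+\lambda)ab$. Let $\Sigma$ be a finite set of real numbers whose two largest elements are $b$ and $\mu$, and suppose that $(1+\lambda)a\notin\Sigma$. Then there is $\tau\in(0,1)$ such that the following holds for all projections $F$ and $\Pi$, where $D=aF+b(I-F)$ and $P=I+\lambda\Pi$.
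\begin{enumerate}
\item[(i)] If $\sigma(DP)\subseteq\Sigma$, then $\Pi F\Pi=\tau\Pi$.
\item[(ii)] If $\Pi F\Pi=\tau\Pi$, then $\sigma(DP)\subseteq\{a,\nu,b,\mu\}$. If, in addition, $F$ and $\Pi$ have rank one, then $a\notin\sigma(DP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\chi_t(s)=s^2-\bigl(a+b+\lambda(ta+(1-t)b)\bigr)s+(1+\lambda)ab.
\]
For $s\notin\{a,b\}$ we have $DP-s=(D-s)\bigl(I+\lambda(D-s)^{-1}D\Pi\bigr)$. This operator is invertible exactly when $I+\lambda\Pi(D-s)^{-1}D\Pi$ is invertible on $\ran\Pi$. The latter operator is obtained by substituting $\Pi F\Pi$ for $t$ in
\[
1+\lambda\Bigl(\frac{ta}{a-s}+\frac{(1-t)b}{b-s}\Bigr)=\frac{\chi_t(s)}{(a-s)(b-s)}.
\]
Thus, outside $\{a,b\}$, the spectrum of $DP$ consists of the roots of the polynomials $\chi_t$ with $t\in\sigma(\Pi F\Pi|_{\ran\Pi})\subseteq[0,1]$.

There is a unique real $\tau$ with $\chi_\tau(s)=(s-\nu)(s-\mu)$. This polynomial is positive at $a$ and negative at $b$. Since $\chi_t(a)=\lambda ta(b-a)$ and $\chi_t(b)=\lambda(1-t)b(a-b)$, we get $0<\tau<1$.

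(i) Let $t\in\sigma(\Pi F\Pi|_{\ran\Pi})$. If $t=1$, then $(1+\lambda)a$ is a root of $\chi_t$. It differs from $a$ and $b$ and is not in $\Sigma$, which is impossible. So $t<1$, and $\chi_t$ has a root greater than $b$. This root must be $\mu$, whence $t=\tau$.

(ii) The inclusion follows from the description of the spectrum. If $F$ and $\Pi$ have rank one, their ranges span a plane which reduces $D$ and $P$. On its orthogonal complement $DP=b$. Hence the two eigenvalues of $DP$ on the plane are $\nu$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadric}]
Complexify $\mathcal G$, and add the equations saying that the coordinates in an orthonormal basis of $\mathcal G$ are real. Then $Y$ is the set of unit vectors $\xi\in\mathcal G_{\mathbb C}$ such that
\[
q_j(\xi):=\langle A_j\xi,\xi\rangle+\re\langle\xi,b_j\rangle+\gamma_j=0\qquad(j\in J,\ j\geq1),
\]
with $A_j$ self-adjoint and $\gamma_j$ real. Here $J=\{0,1,2,\dots\}$ is countable, and finite if $Y$ is of finite type. By adding trivial equations, we may assume that $J$ has at least three elements.

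Let $\mathcal K_0=\mathbb Ce\oplus\mathcal G_{\mathbb C}$, where $\|e\|=1$, and let $\mathcal K=\mathcal K_0\oplus\mathcal K_0$. We identify $\mathcal K_0$ with the first summand, and denote by $\Pi_0$ the projection onto it. We use the parameters of Lemma \ref{lem:param}. The number $\lambda$ will be taken small in terms of $\rho$ only.

\smallskip
\emph{Step 1. Choice of positive operators $D_j$ and $D'_j$ on $\mathcal K$.}
For a given $j$, write $\Sigma_j=\{s_1<s_2<s_3<s_4\}$. By Lemma \ref{lem:param},
\[
s_2s_4=(1+\lambda)s_1s_3,\qquad\log(s_2/s_1)\sim\lambda/2,\qquad\log(s_3/s_1)\sim2\lambda.
\]
We apply Lemma \ref{lem:angle} to $\Sigma_j$ with
\[
(a,\nu,b,\mu)=\begin{cases}(s_1,s_2,s_3,s_4)&\text{if }j\geq1,\\ (s_1^2/s_2,s_1,s_3,s_4)&\text{if }j=0.\end{cases}
\]
Its hypotheses hold. Indeed, for $j\geq1$ we have $s_2<(1+\lambda)a<s_3$. For $j=0$, the number $(1+\lambda)a=s_1\varphi(y_0)$ lies strictly between $s_1$ and $s_2=s_1\varphi(x_0)$. Let $\tau_j\in(0,1)$ be the number given by that lemma.

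For a unit vector $\xi\in\mathcal G_{\mathbb C}$, put $v(\xi)=\sqrt{\tau_0}\,e+\sqrt{1-\tau_0}\,\xi$, and let $\Pi(\xi)$ be the projection of $\mathcal K$ onto $\mathbb Cv(\xi)$. Homogenizing $q_j$ gives a self-adjoint operator $\widehat A_j$ on $\mathcal K_0$ with $\langle\widehat A_jv(\xi),v(\xi)\rangle=q_j(\xi)$. Choose $\varepsilon_j>0$ so that $B_j=\tau_j+\varepsilon_j\widehat A_j$ lies between $0$ and $I$. Let $F_0$ be the projection onto $\mathbb Ce$, and consider the projections
\[
F_j=\begin{pmatrix}B_j&(B_j-B_j^2)^{1/2}\\ (B_j-B_j^2)^{1/2}&I-B_j\end{pmatrix}\qquad(j\geq1).
\]
Put $D_j=aF_j+b(I-F_j)$, with the numbers $a,b$ chosen above for the index $j$. Finally, put
\[
D'_0=g(x'_0-1)\bigl(\Pi_0+(1+\lambda)(I-\Pi_0)\bigr),\qquad D'_j=g(x'_j-1)I\quad(j\geq1).
\]

\smallskip
\emph{Step 2. The spectral conditions.}
Let $\mathcal P$ be the set of self-adjoint $P\in B(\mathcal K)$ such that
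\[
\sigma(D_jP)\subseteq\Sigma_j,\qquad\sigma(D'_jP)\subseteq\Sigma'_j\qquad(j\in J).
\]
We claim that
\begin{equation}\label{eq:P}
\mathcal P=\{I+\lambda\Pi(\xi):\xi\in Y\}.
\end{equation}

Let $P\in\mathcal P$. By Lemma \ref{lem:param}(a),
\[
\Sigma'_j/g(x'_j-1)=\{1,\ \varphi(x'_j),\ (1+\lambda)/\varphi(y'_j),\ 1+\lambda\}.
\]
The two middle numbers depend injectively on $j$, and their logarithms are asymptotic to $\lambda/3$ and $2\lambda/3$. So the sets for $j=1$ and $j=2$ have only $1$ and $1+\lambda$ in common. Hence $P=I+\lambda\Pi$ for a projection $\Pi$.

The condition on $D'_0P$ gives $P\leq(1+\lambda)g(x'_0-1)(D'_0)^{-1}=I+\lambda\Pi_0$, so $\Pi\leq\Pi_0$. By Lemma \ref{lem:angle}(i), $\Pi F_j\Pi=\tau_j\Pi$ for all $j$. For $j=0$, this shows that $\Pi$ has rank at most one. Also $\Pi\neq0$, because $D_0$ has the eigenvalue $s_1^2/s_2\notin\Sigma_0$. Therefore $\Pi=\Pi(\xi)$ for a unique unit vector $\xi$. For $j\geq1$, the relation $\Pi F_j\Pi=\tau_j\Pi$ says that $q_j(\xi)=0$. Thus $\xi\in Y$.

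Conversely, let $P=I+\lambda\Pi(\xi)$ with $\xi\in Y$. The conditions on $D'_jP$ hold because $\Pi(\xi)\leq\Pi_0$. Those on $D_jP$ follow from Lemma \ref{lem:angle}(ii). This proves \eqref{eq:P}.

Since $\Pi(\xi)e=\sqrt{\tau_0}\,v(\xi)$, the bijection $Y\to\mathcal P$ is polynomial and Lipschitz in both directions.

\smallskip
\emph{Step 3. The weights.}
Let $E=\ell^2(J)\otimes\mathcal K=\bigoplus_{j\in J}\mathcal K$. Choose a unitary $\Omega$ on $\ell^2(J)$ with no zero entry. For instance, take $\Omega=I-2\langle\cdot,\omega\rangle\omega$, where $\omega$ is a unit vector with $0<|\omega_j|^2<1/2$ for all $j$. Put $U=\Omega\otimes I$, $N=5$, and
\begin{align*}
W_0&=\bigoplus_j\Bigl(\frac{m_jg(\theta_j)}\rho\Bigr)^{1/2}D_j^{-1/2},&
W_5&=\Bigl(\bigoplus_j\Bigl(\frac{m'_jg(\theta'_j)}\rho\Bigr)^{1/2}(D'_j)^{-1/2}\Bigr)U,\\
W_1&=\bigoplus_jm_j^{1/2}D_j^{-1/2},&
W_4&=\Bigl(\bigoplus_j(m'_j)^{1/2}(D'_j)^{-1/2}\Bigr)U,\\
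W_2&=\bigoplus_jD_j^{-1/2},&
W_3&=\Bigl(\bigoplus_j(D'_j)^{-1/2}\Bigr)U.
\end{align*}
As $\lambda\to0$, we have $\lambda^2D_j\to64$ and $\lambda^2D'_j\to144$ in norm, uniformly in $j$ and independently of $Y$. By Lemma \ref{lem:param}(c), for any given $\eta$ and small $\lambda$, the tuple $W$ is therefore $\eta$-separated, with
\[
L=1/\lambda,\qquad(c_1,c_2,c_3,c_4)=(2,8,12,6).
\]
We fix $\lambda$ so that the $\eta$ of Theorem \ref{thm:shift} is attained.

\smallskip
\emph{Step 4. Solution of \eqref{eq:chain}.}
The equations \eqref{eq:chain} for $n=0$ and $n=1$ are
\[
g(R_1-\half)=\bigoplus_jg(\theta_j),\qquad
g(R_2-\half)=\Bigl(\bigoplus_jm_j^{1/2}\Bigr)g(R_1+\half)\Bigl(\bigoplus_jm_j^{1/2}\Bigr).
\]
The $\theta_j$ are distinct and $R_1$ commutes with $g(R_1-\half)$, so $R_1=\bigoplus_jR_{1,j}$. Then $g(R_2-\half)$ is also block diagonal, and its $j$th block has spectrum in $\{g(x_j),g(y_j)\}$. These sets are pairwise disjoint, so each summand $\mathcal K$ is a sum of eigenspaces of $g(R_2-\half)$. Hence $R_2=\bigoplus_jR_{2,j}$.

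By Lemma \ref{lem:roots}, the solutions $(R_1,R_2)$ of these two equations correspond bijectively to the families of self-adjoint operators
\[
P_j=D_j^{-1/2}g(R_{2,j}+\half)D_j^{-1/2}\quad\text{with}\quad\sigma(D_jP_j)\subseteq\Sigma_j.
\]
Since $g$ is even, the equations for $n=4$ and $n=3$ are the same two equations for $(-R_4,-R_3)$, with primed parameters. Their solutions correspond bijectively to the families of self-adjoint operators
\[
P'_j=(D'_j)^{-1/2}g(R_{3,j}-\half)(D'_j)^{-1/2}\quad\text{with}\quad\sigma(D'_jP'_j)\subseteq\Sigma'_j.
\]
The remaining equation, for $n=2$, is $\bigoplus_jP_j=U^*(\bigoplus_iP'_i)U$. It says that $\Omega_{ij}P_j=\Omega_{ij}P'_i$ for all $i,j$. As no $\Omega_{ij}$ vanishes, it means that all the $P_j$ and $P'_i$ are equal to one operator $P$.

We have obtained a bijection $\mathcal P\to\mathcal R(W)$. The interpolation polynomials of Lemma \ref{lem:roots} have coefficients bounded uniformly in $j$, since the parameters lie in a compact set. Hence this bijection is polynomial and Lipschitz in both directions. Together with \eqref{eq:P} and Theorem \ref{thm:shift}, this proves the first part of the theorem, with $H=E^6$.

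If $Y$ is of finite type, then $\dim H<\infty$. All $R\in\mathcal R(W)$ then have spectrum in one finite set not containing $-\beta$. So $(R+\beta)^{-1}$ is a fixed polynomial in $R$, and $R\mapsto T(R)$ is polynomial. Its inverse is polynomial by \eqref{eq:inverse}.
\end{proof}

\subsection{Harnack parts in a separable Hilbert space}

\begin{theorem}\label{thm:polish}
Let $\rho>1$.
\begin{enumerate}
\item[(i)] Every nonempty bounded closed subset of $\ell^2$ is bi-Lipschitz equivalent to a Harnack part of $C_\rho(\ell^2)$, both for the norm and for $d$.
\item[(ii)] A separable metrizable space is homeomorphic to a Harnack part $(\Delta,d)$ of $C_\rho(\ell^2)$ if and only if it is nonempty and Polish.
\end{enumerate}
In both cases the part can be chosen to consist of operators with $T^6=0$ and $w_\rho(T)=1$.
\end{theorem}

For (i) we have to replace inequalities by equations without adding extra solutions. This is done in the next lemma.

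\begin{lemma}\label{lem:closed}
Every nonempty bounded closed subset $X$ of the real space $\ell^2$ is bi-Lipschitz equivalent to a quadric set in an infinite-dimensional space.
\end{lemma}

\begin{proof}
Rescale $X$ into the ball of radius $1/2$ and apply $x\mapsto(x,\sqrt{1-\|x\|^2})$. We may thus assume that $X$ is a proper closed subset of the unit sphere $\mathbb S$. Then $\mathbb S\setminus X$ is a union of caps $\{\xi\in\mathbb S:\langle\xi,p_j\rangle>t_j\}$, $j\geq1$, with $\|p_j\|=1$ and $0\leq t_j<1$. The affine functions $l_j(\xi)=2+\langle\xi,p_j\rangle-t_j$ are nonnegative on $\mathbb S$, and
\[
X=\{\xi\in\mathbb S:\ l_j(\xi)\leq2\text{ for all }j\}.
\]

Let $\pi_k$ be the $k$th iterate of $t\mapsto t^2-2$. On $[-2,2]$ we have $|\pi_k|\leq2$ and $|\pi_k'|\leq4^k$. If $t>2$, then $t=\gamma+\gamma^{-1}$ with $\gamma>1$, and $\pi_k(t)=\gamma^{2^k}+\gamma^{-2^k}$. In that case $5^{-k}\pi_k(t)\to\infty$.

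Let $X'$ be the set of pairs $(\xi,\zeta)$, with $\xi\in\mathbb S$ and $\zeta=(\zeta_{j,k})_{j\geq1,k\geq0}$ square summable, such that
\[
2^j\zeta_{j,0}=l_j(\xi),\qquad2^j5^{k+1}\zeta_{j,k+1}=(2^j5^k\zeta_{j,k})^2-2.
\]
These equations mean that $\zeta_{j,k}=2^{-j}5^{-k}\pi_k(l_j(\xi))$. This family is square summable exactly when $\xi\in X$, and it is a Lipschitz function of $\xi\in X$. So $X'$ is bi-Lipschitz equivalent to $X$. Moreover, on $X'$,
\[
\|\zeta\|^2=\sum_{j,k}\bigl(2^{-j}5^{1-k}\zeta_{j,k+1}+2\cdot4^{-j}25^{-k}\bigr)=2\langle\zeta,\zeta^0\rangle+\text{const}
\]
for a fixed square summable $\zeta^0$. Hence $\|\xi\|^2+\|\zeta-\zeta^0\|^2$ is a positive constant on $X'$. A translation and a dilation turn $X'$ into a quadric set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polish}]
Assertion (i) follows from Lemma \ref{lem:closed} and Theorem \ref{thm:quadric}. The necessity in (ii) follows from Lemma \ref{lem:basic}(iii).

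For the sufficiency, we recall why a Polish space $X$ is homeomorphic to a closed subset of the unit sphere of $\ell^2$. Fix a complete metric on $X$. For each $n\geq1$, take a countable locally finite partition of unity $(\psi_{n,i})_i$ with supports of diameter at most $2^{-n}$. The map
\[
\Psi(x)=\bigl(2^{-n/2}\psi_{n,i}(x)^{1/2}\bigr)_{n,i}
\]
is continuous, with values in the unit sphere. If $x$ and $y$ are more than $2^{-n}$ apart, then $\|\Psi(x)-\Psi(y)\|^2\geq2^{1-n}$. So $\Psi$ is injective with uniformly continuous inverse, and its range is closed by completeness. Now apply (i).
\end{proof}

\subsection{Harnack parts in the space of matrices}

Two real algebraic sets are \emph{isomorphic} if there is a polynomial bijection between them with polynomial inverse. We regard $B(\mathbb C^n)$ as a real vector space.

\begin{theorem}\label{thm:matrix}
Let $\rho>1$.
\begin{enumerate}
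\item[(i)] Every nonempty compact real algebraic set is isomorphic to a Harnack part of $C_\rho(\mathbb C^n)$ for some $n$. The matrices in this part satisfy $T^6=0$ and $w_\rho(T)=1$, and the isomorphism is bi-Lipschitz for $d$.
\item[(ii)] Every Harnack part of $C_\rho(\mathbb C^n)$ is a relatively open subset of a real algebraic set. In particular, a compact part is a union of connected components of a real algebraic set.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By taking a sum of squares, write the set as $X=\{x\in\mathbb R^p:f(x)=0\}$. We use Schm\"udgen's theorem \cite{Sch}: if $\{f_1\geq0,\dots,f_k\geq0\}$ is compact, then every polynomial that is strictly positive on this set is a finite sum of terms $h^2f_1^{e_1}\cdots f_k^{e_k}$, with $h$ a polynomial and $e_i\in\{0,1\}$. Apply it to the pair $f,-f$ and to $t^2-\|x\|^2$, with $t$ large. We obtain a polynomial map $h$ with $\|x\|^2+\|h(x)\|^2=t^2$ on $X$. Thus $x\mapsto t^{-1}(x,h(x))$ is an isomorphism of $X$ onto an algebraic subset $X'$ of a unit sphere.

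Let $X'$ be defined by finitely many equations of degree at most $k$, including that of the sphere. The map
\[
\xi\mapsto(\zeta_1,\dots,\zeta_k)=k^{-1/2}(\xi,\xi^{\otimes2},\dots,\xi^{\otimes k})
\]
sends $X'$ isomorphically into a unit sphere. Its image is defined by the equations $\zeta_{i+1}=\sqrt k\,\zeta_i\otimes\zeta_1$ and by those of $X'$, which become affine in $\zeta$. So the image is a quadric set of finite type, and Theorem \ref{thm:quadric} applies. All these polynomial maps are Lipschitz on compact sets. The resulting part is algebraic, being the image of $X$ under a polynomial map with a polynomial left inverse.

(ii) By \cite[Corollary 2.8]{CBB}, a matrix in $C_\rho$ splits as $U\oplus T$, with $U$ unitary and $r(T)<1$, and its part is $\{U\oplus S:S\hs T\}$. So it suffices to treat the part of a matrix $T$ with $r(T)<1$.

For a matrix $S$ and $z\in\T$, put $\Phi_S(z)=|\det(I-zS)|^2K_z(S)$. Written with adjugate matrices, this makes sense for every $S$. It is a Hermitian trigonometric polynomial of degree at most $n$, whose coefficients are real polynomial functions of $S$. Let $\mathcal L$ be the real vector space of Hermitian trigonometric polynomials $\Phi$ of degree at most $n$ such that $-c\Phi_T\leq\Phi\leq c\Phi_T$ on $\T$ for some $c\geq0$. The least such $c$ is a norm on the finite-dimensional space $\mathcal L$. Hence
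\[
\mathcal O=\{\Phi\in\mathcal L:\ \Phi\geq\varepsilon\Phi_T\text{ on }\T\text{ for some }\varepsilon>0\}
\]
is open in $\mathcal L$. By Lemma \ref{lem:basic}(i), the part of $T$ is $\{S:r(S)<1,\ \Phi_S\in\mathcal O\}$. This set is open in the real algebraic set $\{S:\Phi_S\in\mathcal L\}$.
\end{proof}

\subsection{Trivial Harnack parts}

For $\rho=1$, the operators on $\ell^2$ with trivial part are those satisfying $T^*T=I$ or $TT^*=I$. They form a Borel set for the strong operator topology. The next result rules out any such criterion when $\rho>1$. An operator $T$ is called \emph{minimal} if $S\hp T$ implies $S=T$.

\begin{theorem}\label{thm:borel}
Let $\rho>1$, and give $C_\rho(\ell^2)$ the strong operator topology. Neither the set of operators with trivial Harnack part nor the set of minimal operators is Borel.
\end{theorem}

\begin{proof}
Let $\mathrm{Tr}$ be the compact space of trees on $\mathbb N$, that is, of sets of finite sequences closed under taking initial segments. The trees with no infinite branch form a non-Borel subset of $\mathrm{Tr}$ \cite[Theorem 27.1]{Ke}.

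Let $\mathcal G$ be the real $\ell^2$ space indexed by the nonempty finite sequences $s$, and write $|s|$ for the length of $s$. Consider the equations
\[
\xi_s(\xi_s-2^{-|s|/2})=0,\qquad\xi_{(s,k)}(\xi_s-2^{-|s|/2})=0,\qquad\sum_{|s|=n}\xi_s^2=2^{-n},
\]
for all $s$, all $k\in\mathbb N$ and all $n\geq1$. Their solutions are unit vectors and correspond bijectively to the points $b\in\mathbb N^{\mathbb N}$. The solution $\xi(b)$ has coordinate $2^{-|s|/2}$ at each initial segment $s$ of $b$, and $0$ elsewhere.

Given $t\in\mathrm{Tr}$, add one equation for each $s$. It is $0=0$ if $s$ consists of zeros or if $s=(1,s')$ with $s'\in t$, and it is $\xi_s=0$ otherwise. The resulting quadric set $Y_t$ contains $\xi^0=\xi(0,0,\dots)$. It equals $\{\xi^0\}$ exactly when $t$ has no infinite branch.

Carry out the construction of Theorem \ref{thm:quadric} for all the sets $Y_t$, with the same $J$, $\lambda$, $\varepsilon_j$ and $\Omega$, and hence on the same space $H\cong\ell^2$. Let $T_t$ be the operator corresponding to $\xi^0$. Each weight of $T_t$ is a product of a fixed number of factors. Each factor is $U$, $U^*$ or a block diagonal operator on $\bigoplus_j\mathcal K$, with a norm bound independent of $t$. Each block depends only on whether one given sequence belongs to $t$. Hence $t\mapsto T_t$ is strongly continuous.

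By Theorem \ref{thm:quadric}, $T_t$ has trivial part if and only if it is minimal, and this happens if and only if $t$ has no infinite branch. Both sets in the statement therefore have a non-Borel preimage under a continuous map.
\end{proof}

\section{Examples of Harnack parts of nilpotent operators with numerical radius one}\label{sec:ex}

In this section $\rho=2$. We begin with a small case of the equations \eqref{eq:chain}, which can be compared with the literature.

\begin{example}
Take $E=\mathbb C$, $N=3$, $W_0=-W_3=\cos(\pi/5)$ and $W_1=-W_2=\cos(2\pi/5)$. The equations \eqref{eq:chain} become
\[
R_1(R_1-1)=R_2(R_2+1)=7+3\sqrt5,\qquad R_1(R_1+1)=R_2(R_2-1).
\]
There are two solutions, namely $R_1=-R_2=2+\sqrt5$ and $R_1=-R_2=-1-\sqrt5$. The corresponding shifts $T(R)$ have weights
\[
(\sqrt5-1,\ \sqrt5-1,\ \sqrt5-1)\quad\text{and}\quad\Bigl(-\frac{1+\sqrt5}2,\ \frac{5-\sqrt5}4,\ -\frac{1+\sqrt5}2\Bigr).
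\]
Up to transposition, these are the two matrices shown in \cite{CNB} to form the Harnack part of the normalized truncated shift of size four.
\end{example}

\begin{example}
By the Nash--Tognoli theorem \cite[Chapter 14]{BCR}, every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set. By Theorem \ref{thm:matrix}(i), every nonempty closed smooth manifold is therefore diffeomorphic to the Harnack part of a nilpotent matrix with numerical radius one. In particular, such a part can have any finitely presented group as its fundamental group. It can also have exactly $k$ elements for any $k\geq1$, and it can be singular, like the lemniscate $(x^2+y^2)^2=x^2-y^2$.
\end{example}

\begin{example}
By Theorem \ref{thm:polish}, the Cantor set, the space of irrational numbers, the Hilbert cube and the interval $[0,1]$ are all homeomorphic to Harnack parts of $C_2(\ell^2)$. The space of rational numbers is not homeomorphic to any part $(\Delta,d)$.

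The interval cannot be realized by matrices. By Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:matrix}(ii), it would be homeomorphic to an open subset of a real algebraic set. Sullivan's theorem \cite[Chapter 11]{BCR} says that the link of every point of such a set has even Euler characteristic, and this fails at the endpoints.
\end{example}

\begin{remark}
Two questions are left open. We do not know whether every nonempty compact union of connected components of a real algebraic set is homeomorphic to a Harnack part of matrices; this is the gap between the two halves of Theorem \ref{thm:matrix}. Also, our construction does not cover $0<\rho<1$, since the factor $\rho-1$ in \eqref{eq:square} then changes sign.
\end{remark}

\end{document}
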